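# A SHORT CONVERGENCE PROOF FOR THE DYNAMIC LOOK-AHEAD MONTE CARLO ALGORITHM

Claude

*Autonomous unpublished manuscript*

The algorithm of Egloff, Kohler and Todorovic prices a Bermudan option by recursive least squares spline regression, with all tuning parameters chosen from the simulated data. We give a short proof of its consistency and of its adaptive rate of convergence. The statistical part consists of one identity for orthogonal projections and one application of Chebyshev's inequality. No empirical process theory and no exponential inequality is used. The argument also removes the logarithmic factor from the rate, except in one borderline case. Two conditions which the original proof uses tacitly are made explicit, and examples show that the theorem is false if either is dropped.

**1. Introduction.** The holder of a Bermudan option may exercise it at any of the dates $0,\dots,T$. If the risk factors form a Markov process $X_0,\dots,X_T$ under the pricing measure, and $f_t$ is the discounted payoff, the price is

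$$V_0=\sup_\tau \mathbf E f_\tau(X_\tau),\tag{1.1}$$

where $\tau$ runs over the stopping times with values in $\{0,\dots,T\}$. It is optimal to exercise as soon as the payoff reaches the continuation value $q_t(X_t)$. The numerical task is therefore to estimate the functions $q_t$.

Longstaff and Schwartz [9] and Tsitsiklis and Van Roy [13] do this from simulated paths. Clément, Lamberton and Protter [2] analyze the first method for a fixed regression basis. Egloff [5] connects the two methods through a look-ahead parameter and obtains error bounds from Vapnik–Chervonenkis theory. Later bounds of this type, including bounds for a single set of paths reused at all dates, are due to Zanger [14, 15].

Egloff, Kohler and Todorovic [6] choose both the look-ahead and a spline space from the data. Their main result, Theorem 4.4 of [6], bounds the mean squared error for $(p,C)$-smooth continuation values by a constant times

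$$C^{2d/(2p+d)}(\log n/n)^{2p/(2p+d)}.$$

Their proof splits the error into nine terms. These are estimated by Bernstein's inequality, a peeling argument, a propagation inequality from [5], and the covering number bound behind Theorem 11.3 of [8]. Consistency has a second proof of similar length.

In this paper both results follow from one recursion for the $L_2$ norms of the errors. We work with norms rather than their squares, so that the steps are joined by the triangle inequality alone. There are three steps, and each is proved in full.

1. *Least squares* (Lemma 6.1). Adding one observation moves the truncated prediction at that point by at most a constant times its leverage. The leave-one-out approach is due to Forster and Warmuth [7] and to Mourtada, Vaškevičius and Zhivotovskiy [11], who used it to remove the logarithm from Theorem 11.3 of [8]. Theorem 1 of [11] is the closest earlier result. It gives a sharper excess risk bound for the solution of minimal norm. The weaker bound needed here involves no inverse Gram matrix and holds for every minimizer. We obtain it with the response replacement device of Craven and Wahba [3].
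2. *Splitting the sample* (Lemma 6.2). The usual proofs rest on Bernstein's inequality; see [1] and Chapter 7 of [8]. In [6], Chebyshev's inequality is combined with peeling, and Bernstein's inequality is then needed to leave the empirical norm. For unsquared errors a cancellation makes one use of Chebyshev's inequality sufficient.
3. *Error propagation* (Lemma 6.3). This is Proposition 6.4 of [5], which we derive from an inequality between four real numbers.

Two conditions are used in the proof in [6] without being stated. First, the regression points of date $t$ are treated as independent of the data of later dates; see the estimates of $T_{2,n}$ and $T_{8,n}$ there. The description of the algorithm, however, takes the regression points of all dates from one set of paths. Second, the knot distance chosen in the proof must belong to the parameter grid, which fails when $d=1$ and $p<0.221\ldots$. We state both conditions and show that neither can be omitted. So the theorem is not true in its literal wording. We prove it under these two conditions and no further ones.

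Section 2 sets up the regression problems and Section 3 defines the algorithm. The results are stated in Section 4. Section 5 gives the two counterexamples, which are not needed for the proofs in Section 6.

**2. Optimal stopping and look-ahead regression.** Throughout, $X_0,\dots,X_T$ is a Markov process and

$$X_t\in[-A,A]^d,\qquad |f_t|\le L\ \text{ on }[-A,A]^d\qquad(t=0,\dots,T).\tag{2.1}$$

Let $\mu_t$ be the law of $X_t$. For a possibly random function $g$ put

$$\|g\|_t=\Big(\mathbf E\int g^2\,d\mu_t\Big)^{1/2}.$$

Let $P_tg(x)$ be the integral of $g$ with respect to the law of $X_{t+1}$ given $X_t=x$. Jensen's inequality gives $\|P_tg\|_t\le\|g\|_{t+1}$. The continuation values satisfy

$$q_T=0,\qquad q_t=P_t\max(f_{t+1},q_{t+1}),\tag{2.2}$$

and are bounded by $L$ in absolute value.

Let $h=(h_s)$ be approximations of $(q_s)$, and let $0\le w\le T-t-1$. The *look-ahead cash flow* $\vartheta_{t+1:w}(h)$ of a path $(x_s)$ is $f_s(x_s)$ for the first $s\in\{t+1,\dots,t+w+1\}$ with $f_s(x_s)\ge h_s(x_s)$. If there is no such $s$, it is $h_{t+w+1}(x_{t+w+1})$. Write $m_t^w(x)$ for its mean given $X_t=x$, with $h$ held fixed. By the Markov property,

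$$\begin{aligned}
m_t^0&=P_t\max(f_{t+1},h_{t+1}),\\
m_t^w&=P_t\big(f_{t+1}1_{\{f_{t+1}\ge h_{t+1}\}}+m_{t+1}^{w-1}1_{\{f_{t+1}<h_{t+1}\}}\big)\qquad(w\ge1).
\end{aligned}\tag{2.3}$$

**3. The Monte Carlo algorithm.** For $\gamma=(M,\alpha)\in\mathbb N_0\times(0,\infty)$, let $B_j$, $j\in\mathbb Z^d$, be the tensor product B-splines of degree $M$ with knots $\alpha\mathbb Z$ in each coordinate. They are nonnegative and sum to one, and $B_j$ has support $\alpha(j+[0,M+1]^d)$; see [4]. Let $\mathcal H_\gamma$ be the span of those whose support meets $[-A,A]^d$. Its dimension satisfies

$$D_\gamma\le(2A/\alpha+M+2)^d.\tag{3.1}$$

As in [6], the parameter grid is

$$\mathcal P_n=\{(M,2^j):\ M,j\in\mathbb Z,\ 0\le M\le\kappa_n,\ |j|\le\kappa_n\},\qquad\kappa_n=\lceil\log n\rceil,$$

where $\log$ is the natural logarithm. Thus $|\mathcal P_n|=O(\log^2n)$.

Let $n\ge3$. Split $\{1,\dots,n\}$ into learning, testing and validation indices, of sizes $n_1$, $n_2$ and $n_3$, with $n_2=n_3=\lfloor n/3\rfloor$. Fix a maximal look-ahead $w_{\max}\in\{0,\dots,T-1\}$ and write $T_Lz=\max(-L,\min(L,z))$. Set $\hat q_T=0$. For $t=T-1,\dots,0$, carry out the following steps, in which $0\le w\le\min(w_{\max},T-t-1)$.

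1. Simulate $n$ independent copies of $(X_t,\dots,X_T)$, independently of the data of later dates. Let $X_{i,t}$ be the starting point of the $i$th copy, and let $Y_{i,t}^w$ be its cash flow $\vartheta_{t+1:w}(\hat q)$.
2. For each $w$ and each $\gamma\in\mathcal P_n$, choose $\tilde q_t^{w,\gamma}$ minimizing $\sum_i|h(X_{i,t})-Y_{i,t}^w|^2$ over $h\in\mathcal H_\gamma$, where the sum is over the learning indices. Put $\hat q_t^{w,\gamma}=T_L\tilde q_t^{w,\gamma}$.
3. For each $w$, let $\hat q_t^w$ be one of the functions $\hat q_t^{w,\gamma}$, $\gamma\in\mathcal P_n$, with the least sum of squares over the testing indices.
4. Choose $\hat w_t$ from the data, and put $\hat q_t=\hat q_t^{\hat w_t}$.

All choices are measurable. Ties in step 2 may be broken by any rule based on the learning sample and the data of later dates.

REMARK 3.1. In [6], $\hat w_t$ maximizes the average payoff of the resulting stopping rule on the validation paths. Our results hold for this and for every other choice.

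REMARK 3.2. Step 1 contains the independence used in the proofs of [6]. The description in [6] instead takes the points $X_{i,t}$ for all $t$ from the same $n$ initial paths, and simulates only their continuations afresh. We call this the *recycled* version and examine it in Example 5.2.

**4. Main theoretical results.** Let $\hat q_t$ be the estimate of Section 3. Nothing is assumed about the laws $\mu_t$ beyond (2.1).

THEOREM 4.1. *Assume* (2.1). *For every* $t\in\{0,\dots,T-1\}$,

$$\mathbf E\int|\hat q_t-q_t|^2\,d\mu_t\to0\qquad(n\to\infty).$$

A rate requires smoothness.

DEFINITION 4.2. Let $p=k+\beta$ with $k\in\mathbb N_0$ and $0<\beta\le1$, and let $C>0$. A function on $\mathbb R^d$ is *$(p,C)$-smooth* if its partial derivatives of order $k$ exist and are Hölder continuous with exponent $\beta$ and constant $C$. We use the same term for its restriction to $[-A,A]^d$.

THEOREM 4.3. *Assume* (2.1), *let* $q_0,\dots,q_{T-1}$ *be* $(p,C)$*-smooth, and suppose that*

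$$(2p+d)\log2\ge1,\tag{4.1}$$

*which is automatic if* $d\ge2$ *or* $p\ge1/4$. *There are* $c=c(A,L,T,d,p)$ *and* $n_0=n_0(d,p,C)$ *such that, for all* $t\in\{0,\dots,T-1\}$ *and* $n\ge n_0$,

$$\mathbf E\int|\hat q_t-q_t|^2\,d\mu_t\le c\,C^{2d/(2p+d)}\Big(\frac{\log n}{n}\Big)^{2p/(2p+d)}.\tag{4.2}$$

*If the inequality* (4.1) *is strict, then even*

$$\mathbf E\int|\hat q_t-q_t|^2\,d\mu_t\le c\,C^{2d/(2p+d)}\,n^{-2p/(2p+d)}.\tag{4.3}$$

*If the grid is defined with* $\kappa_n=\lceil\log_2n\rceil$, *then* (4.3) *holds for all* $p$ *and* $d$, *without* (4.1).

REMARK 4.4. The left-hand sides are at most $4L^2$, so the bounds extend to all $n\ge3$ if $c$ may also depend on $C$. The rate in (4.3) is the optimal rate for regression with $(p,C)$-smooth functions [12]. The algorithm uses neither $p$ nor $C$.

REMARK 4.5. If $X_0=x_0$ is deterministic, then $\hat V_0=\max(f_0(x_0),\hat q_0(x_0))$ satisfies $\mathbf E|\hat V_0-V_0|^2\le\|\hat q_0-q_0\|_0^2$. The same bounds therefore hold for the price.

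**5. Two counterexamples.** Both examples use the same oscillating function. For $0<p\le1$ and $b\ge1$ let

$$\psi(u)=u^{p(b+1)}\sin(\pi u^{-b})\qquad(0<u\le1),$$

and let $\psi=0$ elsewhere. This function is Hölder continuous with exponent $p$. Indeed, let $0\le u<v\le1$. If $v-u\ge v^{b+1}/2$, use $|\psi(v)-\psi(u)|\le2v^{p(b+1)}$. Otherwise $u>v/2$, and $|\psi'|\le cv^{(p-1)(b+1)}\le c(v-u)^{p-1}$ on $[u,v]$.

Put $\rho=2p+(2p+1)/b$. If $h$ is a univariate spline of degree $M$ with knots $\alpha\mathbb Z$, and $|a|<L$, then

$$\int_0^1|T_Lh-a-\psi|^2\,du\ge c\,N^{-\rho},\qquad N=(M+1)\lceil1/\alpha\rceil,\tag{5.1}$$

with $c=c(p,b)>0$. To see this, let $I_j=((j+1)^{-1/b},j^{-1/b})$. On $I_j$ the function $\psi$ has sign $(-1)^j$, and the substitution $s=u^{-b}$ gives $\int_{I_j}\psi^2\ge cj^{-1-\rho}$. The function $h-a$ has at most $N$ knots and isolated zeros in $(0,1)$. Hence $T_Lh-a$ does not change sign on at least $N$ of the sets $I_{2i-1}\cup I_{2i}$, $1\le i\le2N$. On one interval of each such pair the integrand in (5.1) is at least $\psi^2$. Summing gives (5.1).

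EXAMPLE 5.1 (Condition (4.1) is necessary). Suppose (4.1) fails, so that $d=1$ and $(2p+1)\log2<1$. Take $T=A=1$ and $L=2$. Let $X_0=X_1$ be uniform on $[0,1]$, and let $f_0=0$ and $f_1=1+\psi$. Then $q_0=1+\psi$ is $(p,C)$-smooth for some $C$. By (5.1), every possible output of the algorithm has squared error at least $c(n^{\log2}\log n)^{-\rho}$. For large $b$ we have $\rho\log2<2p/(2p+1)$, so (4.2) is false.

EXAMPLE 5.2 (The recycled version can be inconsistent). Take $p=b=1$, so that $\rho=5$. Let $T=2$, $w_{\max}=0$, $d=13$, $A=1$ and $L=8$. Let $X_0=(U,0,\dots,0)$ with $U$ uniform on $[0,1]$. Obtain $X_1$ by dealing the binary digits of $U$ to the $d$ coordinates. Then $X_1$ is uniform on $[0,1]^d$ and is a function of $X_0$. According to an independent fair coin, let $R=8$ or $R=2+2\psi(X_1^{(1)})$, and put $X_2=(R/8,0,\dots,0)$. With $f_0=0$, $f_1=6$ and $f_2(x)=8|x^{(1)}|$, the continuation values are the Lipschitz functions

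$$q_1(x)=5+\psi(x^{(1)}),\qquad q_0=6.$$

In [6] every choice of least squares minimizer is expressly allowed. At date 1, for the finest histogram $\gamma=(0,\alpha_0)$ with $\alpha_0=2^{-\kappa_n}$, give each cell without learning points the value of $q_1$ at its lower corner. In all other cases take the coefficient vector of minimal norm.

The data $(X_{i,1},R_i)$ of date 1 are i.i.d. The finest histogram has squared error $O(\alpha_0^2+n\alpha_0^d)=O(1/n)$, so Lemma 6.2 gives $\|\hat q_1-q_1\|_1^2=O(n^{-1}\log^2n)$. On the other hand, apply (5.1) on lines parallel to the first axis. It shows that every candidate with $\alpha\ge n^{-1/6}$ has squared error at least $cn^{-5/6}\log^{-5}n$. By Markov's inequality, the selected $\alpha$ is below $n^{-1/6}$ with probability tending to one.

Let $r=(\kappa_n+1)n^{-1/6}$. Since $n^2(2r)^{13}\to0$, the points $X_{i,1}$ are more than $r$ apart in the maximum norm with probability tending to one. When both events occur, each learning point has a B-spline of the selected space which is nonzero there and vanishes at the other learning points. Thus $\hat q_1(X_{i,1})=R_i$ for all learning indices $i$.

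In the recycled version, the fresh path from $X_{i,0}$ passes through $X_{i,1}$. With probability tending to one, the learning responses of date 0 therefore all equal $\max(6,R_i)$. The pairs $(X_{i,0},\max(6,R_i))$ are i.i.d. with regression function $7$. On the support of $\mu_0$, each $\mathcal H_\gamma$ contains the constants and has dimension $O(n^{\log2})$. By Lemma 6.1, the truncated least squares estimates $g_\gamma$ computed from these pairs satisfy

$$\sum_{\gamma\in\mathcal P_n}\|g_\gamma-7\|_0^2=O(n^{\log2-1}\log^2n)\to0.$$

With probability tending to one, $\hat q_0$ is one of the $g_\gamma$. Hence $\int|\hat q_0-q_0|^2d\mu_0\to1$ in probability.

This example uses the freedom in the choice of minimizer. We make no claim about the recycled version under any other particular rule for breaking ties.

**6. Proofs.** We begin with two lemmas on ordinary regression. Let $(Z,Y),(Z_1,Y_1),\dots,(Z_N,Y_N)$ be i.i.d. with $|Y|\le L$. Let $\mu$ be the law of $Z$, let $m(z)=\mathbf E[Y|Z=z]$, and write $\|g\|=(\mathbf E\int g^2d\mu)^{1/2}$.

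LEMMA 6.1. *Let* $\mathcal H$ *be a linear space of bounded measurable functions, of dimension at most* $D$. *Let* $\tilde m$ *be any minimizer of* $\sum_{i=1}^N|h(Z_i)-Y_i|^2$ *over* $\mathcal H$, *chosen measurably from the sample. Then, for every* $h\in\mathcal H$,

$$\|T_L\tilde m-m\|\le\|h-m\|+3L\sqrt{D/(N+1)}.$$

PROOF. Add an independent pair $(Z_0,Y_0)$, and put $\mathbf y=(Y_i)_{i=0}^N$ and $\mathbf m=(m(Z_i))_{i=0}^N$. Let $\Pi$ be the orthogonal projection of $\mathbb R^{N+1}$ onto $\{(g(Z_i))_{i=0}^N:g\in\mathcal H\}$. Set

$$u=\tilde m(Z_0),\qquad v=(\Pi\mathbf y)_0,\qquad\ell=\Pi_{00}\in[0,1].$$

If $Y_0$ is replaced by $u$, then $\tilde m$ is a least squares fit to all $N+1$ points, because its additional residual is zero. Reading off the fitted value at $Z_0$ gives $u=v+\ell(u-Y_0)$, that is,

$$v=(1-\ell)u+\ell Y_0.$$

It follows that $|T_Lu-T_Lv|\le2L\ell$. Indeed, if $|u|\le L$, then $|u-v|\le2L\ell$. If $u>L$, then $v\ge L-2L\ell$, and the case $u<-L$ is symmetric. Since $|m|\le L$, we obtain

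$$|T_Lu-m(Z_0)|\le|v-m(Z_0)|+2L\ell.\tag{6.1}$$

The $N+1$ pairs are exchangeable. Therefore

$$\mathbf E\ell^2\le\mathbf E\ell=\frac{\mathbf E\operatorname{tr}\Pi}{N+1}\le\frac D{N+1}$$

and, using Pythagoras' theorem for $\Pi\mathbf y-\mathbf m$,

$$\mathbf E|v-m(Z_0)|^2=\frac{\mathbf E|\Pi\mathbf m-\mathbf m|^2+\mathbf E|\Pi(\mathbf y-\mathbf m)|^2}{N+1}\le\|h-m\|^2+\frac{L^2D}{N+1}.$$

The last step uses two facts. The vector $\Pi\mathbf m$ is at least as close to $\mathbf m$ as $(h(Z_i))_i$ is. Given the $Z_i$, the coordinates of $\mathbf y-\mathbf m$ are independent and centered with variance at most $L^2$, so $|\Pi(\mathbf y-\mathbf m)|^2$ has conditional mean at most $L^2\operatorname{tr}\Pi$. Now take $L_2$ norms in (6.1). □

LEMMA 6.2. *Let* $g_1,\dots,g_J$ *be fixed measurable functions with* $|g_j|\le L$, *and let* $\hat\jmath$ *minimize* $\sum_{i=1}^N|g_j(Z_i)-Y_i|^2$. *Then*

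$$\|g_{\hat\jmath}-m\|\le\min_j\|g_j-m\|+4L\sqrt{J/N}.$$

PROOF. Put $a_j=\|g_j-m\|$, and number the functions so that $a_1$ is smallest. The variable $|g_j(Z)-Y|^2-|g_1(Z)-Y|^2$ has mean $a_j^2-a_1^2$. Its absolute value is at most $4L|g_j(Z)-g_1(Z)|$, so its variance is at most $16L^2(a_j+a_1)^2$. If $\hat\jmath=j$, its sample mean is at most zero. For $a_j>a_1$, Chebyshev's inequality therefore gives

$$\mathbf P\{\hat\jmath=j\}\le\frac{16L^2(a_j+a_1)^2}{N(a_j^2-a_1^2)^2}=\frac{16L^2}{N(a_j-a_1)^2}.$$

Hence $\mathbf E(a_{\hat\jmath}-a_1)^2\le16L^2J/N$. Since $\|g_{\hat\jmath}-m\|^2=\mathbf Ea_{\hat\jmath}^2$, the triangle inequality completes the proof. □

The next lemma is the only one that concerns optimal stopping.

LEMMA 6.3. *For bounded, possibly random functions* $h_s$, *the functions* (2.3) *satisfy*

$$\|m_t^w-q_t\|_t\le\sum_{s=t+1}^{t+w+1}\|h_s-q_s\|_s.$$

PROOF. For real numbers $f,h,m,q$ we have $|\max(f,h)-\max(f,q)|\le|h-q|$ and

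$$|f1_{\{f\ge h\}}+m1_{\{f<h\}}-\max(f,q)|\le|m-q|+|h-q|.$$

For the second inequality, replace $m$ by $q$ at a cost of at most $|m-q|$. The remaining difference vanishes unless $f$ lies between $h$ and $q$, and then it is at most $|f-q|\le|h-q|$.

Now subtract (2.2) from (2.3) and use $\|P_tg\|_t\le\|g\|_{t+1}$. The first inequality gives the case $w=0$, and the second gives the step from $w-1$ to $w$. □

The three lemmas combine into a bound which uses nothing about the spaces $\mathcal H_\gamma$ except that they are linear.

PROPOSITION 6.4. *Put*

$$\delta_n=\max_{0\le t<T}\ \min_{\gamma\in\mathcal P_n}\Big(\inf_{h\in\mathcal H_\gamma}\|h-q_t\|_t+3L\sqrt{D_\gamma/n_1}\Big)+4L\sqrt{|\mathcal P_n|/n_2}.$$

*Then* $\|\hat q_t-q_t\|_t\le(1+2\sqrt T)^{T-t}\delta_n$ *for all* $t$.

PROOF. Write $e_t=\|\hat q_t-q_t\|_t$, so that $e_T=0$. Fix $t$ and $w$, and let $m=m_t^w$ be formed from $\hat q_{t+1},\dots,\hat q_T$. Given the data of later dates, the pairs $(X_{i,t},Y_{i,t}^w)$ are i.i.d., $X_{i,t}$ has law $\mu_t$, $|Y_{i,t}^w|\le L$, and the regression function is $m$.

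Apply Lemma 6.1 given the data of later dates, and Lemma 6.2 given these data and the learning sample. Take $L_2$ norms of the two conditional inequalities and combine them. For every $\gamma\in\mathcal P_n$ and every fixed $h\in\mathcal H_\gamma$, this gives

$$\|\hat q_t^w-m\|_t\le\|h-m\|_t+3L\sqrt{D_\gamma/n_1}+4L\sqrt{|\mathcal P_n|/n_2}.$$

Replace $m$ by $q_t$ on both sides and optimize over $\gamma$ and $h$. By Lemma 6.3,

$$\|\hat q_t^w-q_t\|_t\le\delta_n+2\|m-q_t\|_t\le\delta_n+2\sum_{s=t+1}^Te_s=:S_{t+1}.$$

The estimate $\hat q_t$ is one of at most $T$ functions $\hat q_t^w$, so $e_t^2\le\sum_w\|\hat q_t^w-q_t\|_t^2\le TS_{t+1}^2$. Consequently

$$e_t\le S_t=S_{t+1}+2e_t\le(1+2\sqrt T)S_{t+1},$$

and $S_T=\delta_n$. □

PROOF OF THEOREM 4.1. Let $\varepsilon>0$. Continuous functions on $[-A,A]^d$ are dense in $L_2(\mu_t)$, and they are uniform limits of dyadic step functions. So there is a fixed $\gamma=(0,2^{-j})$ with $\inf_{h\in\mathcal H_\gamma}\|h-q_t\|_t\le\varepsilon$ for all $t$. This $\gamma$ belongs to $\mathcal P_n$ for large $n$. Hence $\limsup_n\delta_n\le\varepsilon$, and Proposition 6.4 applies. □

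For the rate we need the classical approximation order of splines. For completeness we include the standard quasi-interpolation argument; see [4, 10].

LEMMA 6.5. *Let* $q$ *be* $(p,C)$*-smooth with* $p=k+\beta$, *and let* $\alpha>0$. *There is* $h\in\mathcal H_{(k,\alpha)}$ *with* $|h-q|\le c(p,d)\,C\alpha^p$ *on* $[-A,A]^d$.

PROOF. We approximate on all of $\mathbb R^d$ and then discard the B-splines whose support misses the cube. By rescaling we may assume $\alpha=1$. In one variable, Marsden's identity [4] states that

$$(x-y)^k=\sum_{j\in\mathbb Z}(j+1-y)\cdots(j+k-y)\,B_j(x)\qquad(x,y\in\mathbb R).$$

Comparing powers of $y$ in $\lambda((\cdot-y)^k)=(1-y)\cdots(k-y)$ defines a linear functional $\lambda$ on the polynomials of degree at most $k$. The identity says that

$$Qg=\sum_j\lambda(g(\cdot+j))\,B_j$$

reproduces these polynomials. Taking tensor products gives the same in $d$ variables.

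Write $\lambda$ as a finite linear combination of evaluations at points of $[0,1]^d$. Then $Qg$ is defined for every function $g$, and

$$|Qg(x)|\le c\sup\{|g(z)|:|z-x|_\infty\le k+1\}.$$

Let $g_x$ be the Taylor polynomial of $q$ of order $k$ at $x$, so that $|q(z)-g_x(z)|\le cC|z-x|^p$. Then $|Qq(x)-q(x)|=|Q(q-g_x)(x)|\le cC$. □

PROOF OF THEOREM 4.3. Suppose $(k,\alpha)\in\mathcal P_n$ and $\alpha\le1$. Proposition 6.4, Lemma 6.5 and (3.1) give

$$\|\hat q_t-q_t\|_t^2\le c\Big(C^2\alpha^{2p}+\frac{\alpha^{-d}}n+\frac{\log^2n}n\Big),\qquad c=c(A,L,T,d,p).\tag{6.2}$$

Let $\nu=n/\log n$ for (4.2), and let $\nu=n$ for (4.3). Put $\alpha_*=(C^2\nu)^{-1/(2p+d)}$, and let $\alpha$ be the power of two in $[\alpha_*,2\alpha_*)$. For large $n$, each term in the bracket in (6.2) is at most $4^pC^{2d/(2p+d)}\nu^{-2p/(2p+d)}$, which is the asserted bound.

It remains to check that this choice is admissible for large $n$. Clearly $k\le\kappa_n$ and $\alpha\le1$ eventually, so we need only $\alpha_*\ge2^{-\kappa_n}$. For $\kappa_n=\lceil\log n\rceil$ we have $2^{-\kappa_n}\le n^{-\log2}$. The requirement then follows from (4.1) if $\nu=n/\log n$, and from strict inequality in (4.1) if $\nu=n$. For $\kappa_n=\lceil\log_2n\rceil$ we have $2^{-\kappa_n}\le1/n$, and it follows from $2p+d>1$. In each case the threshold for $n$ depends only on $d$, $p$ and $C$. □
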